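# A dichotomy for the antipode problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the condition behind cancellation-free antipode formulas in commutative linearized Hopf monoids. It is an axiom on three blocks, which comes in a left and a right version. If either version holds, one formula gives the antipode of the monoid and of all its Hadamard powers without cancellation. If both fail, the signs of the antipode coefficients in the Hadamard square are PP-hard to determine. For Hopf monoids of set families stable under intersection, we obtain a dichotomy for the monoid itself, whose good cases are exactly the median and the linear families. We also prove, with no complexity assumption, that antimatroids and matroid complexes have no explicit cancellation-free formula, in a precise and broad sense. This decides the antipode problem for all eleven Hopf monoids in the hierarchy of Marshall and Martin.

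## 1. Introduction

Throughout, $H$ is a connected, commutative, linearized Hopf monoid over a field of characteristic zero. *Linearized* means that $H$ has a distinguished basis such that products of basis elements are basis elements, and each $\Delta_{S,T}$ sends a basis element to a tensor of basis elements or to zero. The letters $x,y,z$ denote basis elements.

For a set composition $\Phi$ of the ground set, put $x_\Phi=\mu_\Phi\Delta_\Phi(x)$. Takeuchi's formula for the antipode is
$$\mathsf s(x)=\sum_\Phi(-1)^{|\Phi|}x_\Phi .$$
The *antipode problem* [AM, §8.4.2], [AA] asks for an explicit formula with no cancellation.

### Previous results

Cancellation-free formulas are known for graphs [HM], for simplicial complexes under disjoint union [BHM], and for extended generalized permutahedra [AA]. The last includes matroids and posets with their usual structures.

Benedetti and Bergeron [BB] solved the problem for Hadamard products with the noncommutative monoid of linear orders. They also reduced the commutative and cocommutative case to hypergraphs, where the coefficients remain signed sums [BBM]. Foissy [Fo] recently gave general formulas whose coefficients are values of polynomial invariants, and studied when these invariants have alternating signs.

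Marshall and Martin [MM] introduced the Hopf monoid $\mathrm{SF}$ of grounded set families and ten submonoids. They solved the problem for lattices of order ideals and asked about the remaining cases [MM, Question 3]. The case of antimatroids, or convex geometries, motivated their work. Ma [Ma] also records it as open.

### The general theorems

Each $y$ is uniquely a product of indecomposable elements. Let $c(y)$ be their number, and put
$$\langle x,y\rangle=(-1)^{c(y)}\cdot\big(\text{coefficient of $y$ in }\mathsf s(x)\big).$$
Call $H$ **sign-coherent** if $\langle x,y\rangle\ge0$ always. The formulas of [HM, BHM, AA] and the order-ideal formula of [MM] all have this property.

Write unions by juxtaposition. Consider the following axioms, for all $z$ on a disjoint union of nonempty sets $A,B,C$.

> **(L)** If $z_{AC|B}=z_{BC|A}=z_{C|AB}\neq0$, then $z$ equals this common value.
>
> **(R)** If $z_{B|AC}=z_{A|BC}=z_{AB|C}\neq0$, then $z$ equals this common value.

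Fix $x$ on a linearly ordered ground set.

- A composition $\Phi$ is **complete** if $\Delta_\Phi(x)$ is a nonzero tensor of indecomposables.
- Two adjacent blocks of a complete $\Phi$ may be **swapped** if merging them leaves $x_\Phi$ unchanged. Swaps divide the complete compositions into **commutation classes**.
- A complete $\Phi$ is **normal** if no block can be moved left, by successive swaps, past a block with a larger minimum.

**Theorem A.** *If $H$ satisfies (L), each commutation class contains exactly one normal composition, and*
$$\mathsf s(x)=\sum_{\Phi\ \mathrm{normal}}(-1)^{|\Phi|}\,x_\Phi .$$
*There is no cancellation: $\langle x,y\rangle$ is the number of commutation classes with $x_\Phi=y$. The mirror statement holds under (R).*

**Theorem B.** *Suppose $H$ is nonzero on one-point sets. The following are equivalent.*

1. *$H$ satisfies (L) or satisfies (R).*
2. *Every Hadamard power $H\times\dots\times H$ is sign-coherent.*
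3. *$H\times H$ is sign-coherent.*

*If these fail, there is a finitely generated Hopf submonoid $H_0\subseteq H$ such that finding the sign of a nonzero antipode coefficient of $H_0\times H_0$ is PP-hard.*

### What counts as a formula

One can always collect terms in Takeuchi's sum, so an impossibility theorem needs a definition. Ours is in the spirit of [Pa].

Encode a set family on $[n]$ by its $2^n$ membership bits. Encode an element of a finitely generated Hopf monoid by the sorted list of its indecomposable factors. A predicate is **explicit** if it consists of a fixed number of quantifiers over strings of length $\mathrm{poly}(n)$, followed by a $\mathrm{poly}(n)$-time computation that may query input bits. Thus one may quantify over subsets, compositions, partial orders, graph orientations and so on.

An **explicit cancellation-free formula** is an identity
$$\mathsf s(x)=\sum_{u\in T(x)}\varepsilon(x,u)\,m(x,u)\,y(x,u)$$
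with the following properties.

- The indices $u$ are strings of length $\mathrm{poly}(n)$.
- Membership in $T(x)$, the sign $\varepsilon=\pm1$, and the bits of $y(x,u)$ are explicit.
- The weights $m(x,u)$ are arbitrary positive numbers.
- Terms with the same $y(x,u)$ have the same sign.

The order-ideal formula of [MM] has this form. So does Theorem A, for set families and for Hadamard powers of finitely generated monoids.

Given such a formula, the predicates "$y$ has positive coefficient" and "$y$ has nonzero coefficient" are explicit. So PP-hardness of the sign rules out a formula unless $\mathrm{PP}\subseteq\mathrm{PH}$. That inclusion would collapse the polynomial hierarchy, by Toda's theorem [To].

### Set families

The basis of $\mathrm{SF}$ consists of the families $F\subseteq2^I$ with $\emptyset\in F$. Its operations are
$$F*F'=\{X\cup X':X\in F,\ X'\in F'\},$$
$$F|_S=\{X\cap S:X\in F\},\qquad F/_S=\{X\in F:X\cap S=\emptyset\}.$$
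A *phantom* is an element of $I$ lying in no member of $F$.

Call a Hopf submonoid spanned by set families **conjunctive** if it contains $F\cap F'$ whenever it contains $F,F'\subseteq2^I$. Examples are simplicial complexes, union-closed families, and the following two:

- $\mathrm{Med}$, the families closed under the majority operation $(X\cap Y)\cup(X\cap Z)\cup(Y\cap Z)$;
- $\mathrm{Lin}$, the families closed under symmetric difference.

**Theorem C.** *For a conjunctive Hopf submonoid $H\subseteq\mathrm{SF}$, the following are equivalent.*

1. *$H\subseteq\mathrm{Med}$ or $H\subseteq\mathrm{Lin}$.*
2. *$H$ satisfies (L).*
3. *$H$ is sign-coherent.*

*If these hold, $H$ has an explicit cancellation-free formula. Otherwise the sign of its antipode coefficients is PP-hard, even for families with polynomial-time membership tests, and it has no such formula unless the polynomial hierarchy collapses.*

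**Theorem D.** *The submonoids $\mathrm{AMat}$ of antimatroids and $\mathrm{Mat}$ of matroid complexes have no explicit cancellation-free formula. In both, even the predicate "$F'$ occurs in $\mathsf s(F)$" is not explicit.*

Theorem D is unconditional. Note that $\mathrm{Mat}$ carries the cocommutative structure inherited from $\mathrm{SF}$, which differs from the matroid structure in [AA]. In the notation of [MM, Figure 2], the outcome is as follows.

| Hopf monoids | Explicit cancellation-free formula |
|---|---|
| LOI, CF, Bool | exists [MM] |
| NTop | exists (Proposition 7) |
| SF, Int, Acc, Union, Simp, AMat, Mat | does not exist (each contains AMat or Mat) |

All statements concern the distinguished basis. To my knowledge, Theorems A–D and Proposition 7 are new.

**Sources of ideas.** Section 3 adapts Cartier–Foata inversion [CF] and lexicographic normal forms [AK] to the cube chains of [Zi]. Axiom (L) is a one-sided relative of the cube property in concurrency theory [GM]. Section 4 uses order constraints as in [BK], and hardness of signs has a precedent in [GJ]. Theorem C is modelled on Schaefer's dichotomy [Sc].

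## 2. Components and minors

In a connected Hopf monoid, $\Delta_\Phi\mu_\Phi$ is the identity. Compatibility and commutativity give $(xx')_\Phi=x_\Phi x'_\Phi$, where $\Phi$ is restricted to each ground set.

Say that $y$ *splits* along a partition if it is a product of elements on the blocks. The factors are then unique. If $y$ splits along two partitions, the product rule shows that it splits along their common refinement. So there is a finest such partition, whose blocks we call the *components* of $y$. This standard unique factorization also appears in [Fo]. For a union $B$ of components, let $y^B$ be the factor of $y$ on $B$.

For $S\subseteq T\subseteq I$, let $x[S,T]$ be the middle factor of $\Delta_{S,T\setminus S,I\setminus T}(x)$, or zero if that coproduct vanishes. For a chain $S=S_0\subset\dots\subset S_k=T$ with successive differences $\Psi$, we have
$$\Delta_\Psi\big(x[S,T]\big)=x[S_0,S_1]\otimes\dots\otimes x[S_{k-1},S_k].\tag{1}$$
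If the left side is nonzero, this is coassociativity. If the right side is nonzero, coassociativity gives
$$\Delta_{S_{i-1},S_i\setminus S_{i-1}}\big(x[\emptyset,S_i]\big)=x[\emptyset,S_{i-1}]\otimes x[S_{i-1},S_i]\ne0$$
for each $i$. Iterating shows that the left side is nonzero too.

## 3. Proof of Theorem A

Assume (L). Fix $x,y$, and let $K$ be the set of components of $y$, ordered by their minima. Identify subsets of $K$ with their unions. Call an interval $[S,T]$ of $2^K$ a **cell** if $x[S,T]=y^{T\setminus S}$. By (1), subintervals of cells are cells.

Also by (1), $x_\Phi=y$ exactly when $\Phi$ is a composition of $K$ whose consecutive partial unions form cells. Hence
$$\langle x,y\rangle=\sum_{\Phi\vDash K,\ x_\Phi=y}(-1)^{|K|-|\Phi|}.\tag{2}$$

**Cube rule.** *Let $S,A,B,C\subseteq K$ be disjoint, with $A,B,C$ nonempty. If $[S,SAC]$, $[S,SBC]$ and $[SC,SABC]$ are cells, then so is $[S,SABC]$.*

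Indeed, the subintervals $[S,SC]$, $[SAC,SABC]$ and $[SBC,SABC]$ are cells. By (1), the element $z=x[S,SABC]$ satisfies $z_{AC|B}=z_{BC|A}=z_{C|AB}=y^{ABC}$. Now apply (L).

A *path from $S$* is an ordering $w_1\cdots w_k$ of $K\setminus S$ such that every $[Sw_1\cdots w_{i-1},\,Sw_1\cdots w_i]$ is a cell. Adjacent letters $pq$, starting at the set $T$, may be swapped when $[T,Tpq]$ is a cell. The result is again a path. Paths from $\emptyset$ are exactly the complete compositions with $x_\Phi=y$, and the two notions of swap agree.

Let $\mathrm{In}(w)$ be the set of letters that can be brought to the front of $w$ by successive swaps with the letters before them. For $a\in\mathrm{In}(w)$, deleting $a$ leaves a path $w\setminus a$ from $Sa$.

**Lemma 1.** *Let $w$ be a path from $S$.*

1. *The set $\mathrm{In}(w)$, and the class of $w\setminus a$ for $a\in\mathrm{In}(w)$, depend only on the class of $w$.*
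2. *If $a\ne b$ lie in $\mathrm{In}(w)$, then $b\in\mathrm{In}(w\setminus a)$ and $[S,Sab]$ is a cell.*
3. *If $\emptyset\neq D\subseteq\mathrm{In}(w)$, then $[S,SD]$ is a cell.*

*Proof.* For part 1, let $w'$ arise by swapping $pq$ at $T$, and let $a\in\mathrm{In}(w)$. We claim that $a\in\mathrm{In}(w')$, and that $w\setminus a$ and $w'\setminus a$ differ by at most one swap. This is immediate if $a$ precedes $p$ or belongs to $\{p,q\}$.

Otherwise $a$ passes $q$ and then $p$ on its way to the front. So $[Tp,Tpqa]$ and $[T,Tpa]$ are cells, as is $[T,Tpq]$. The cube rule with $C=\{p\}$ shows that $[T,Tpqa]$ is a cell. All swaps inside this cell are allowed, which proves the claim.

For part 2, the path $a\,(w\setminus a)$ lies in the class of $w$. By part 1, $b$ can be brought to its front. This is the assertion.

For part 3, use induction on $|D|$. The case $|D|=1$ is clear, and $|D|=2$ is part 2. Otherwise write $D=A\sqcup B\sqcup\{c\}$ with $A,B$ nonempty. By induction, $[S,SAc]$ and $[S,SBc]$ are cells. By part 2 we have $AB\subseteq\mathrm{In}(w\setminus c)$, so $[Sc,SD]$ is a cell by induction. Apply the cube rule. ∎

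Let $N(S)$ be the number of classes of paths from $S$, so that $N(K)=1$. Suppose $[S,SD]$ is a cell. Prefixing the letters of $D$ in a fixed order sends classes of paths from $SD$ to classes $\gamma$ of paths from $S$ with $D\subseteq\mathrm{In}(\gamma)$. By parts 1 and 2 of Lemma 1, deleting those letters is a well-defined inverse. With part 3 this gives, for $S\ne K$,
$$\sum_{\substack{D\neq\emptyset\\ [S,SD]\text{ a cell}}}(-1)^{|D|-1}N(SD)=\sum_\gamma\ \sum_{\emptyset\ne D\subseteq\mathrm{In}(\gamma)}(-1)^{|D|-1}=N(S).$$
The last step uses $\mathrm{In}(\gamma)\neq\emptyset$. Iterating this recursion from $S=\emptyset$ produces the sum (2). Hence $\langle x,y\rangle=N(\emptyset)$.

A path is normal exactly when $w_i=\min\mathrm{In}(w_i\cdots w_k)$ for every $i$. Within a class, this determines the first letter. By Lemma 1, it also determines the class of the remaining path. Induction gives exactly one normal path in each class.

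Reversing the coproduct exchanges (L) and (R) and preserves Takeuchi's sum. This gives the mirror statement. ∎

**Examples.** Graphs satisfy (L), since its hypothesis says that no edge joins two of $A,B,C$. The same argument applies to simplicial complexes under disjoint union.

Extended generalized permutahedra also satisfy (L). The common face in (L) equals each of $z_{A|C|B}$, $z_{B|C|A}$ and $z_{C|A|B}$. So it maximizes each of the coordinate sums over $A$, $B$ and $C$. Their total is constant on $z$, so each is constant, and the face is all of $z$.

Lattices of order ideals satisfy (L) by Lemma 6 below. They do not satisfy (R): take the poset $1<3>2$ with $C=\{3\}$. Thus Theorem A covers the commutative Hopf monoids for which [HM, BHM, AA, MM] give their main formulas.

## 4. Euler integrals and hard constraints

Identify a composition of $V$ with the points $t\in\mathbb R^V$ whose level sets, in increasing order, are its blocks. For a function $f$ depending only on the relative order of the coordinates, define
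$$\int f=\sum_{\Phi\vDash V}(-1)^{|V|-|\Phi|}f(\Phi).$$
A new variable either joins a block or forms a new block in a gap. So the integral can be computed one variable at a time, in any order, by the following rule:

> An open interval or open ray has measure $1$, and a point has measure $-1$.

In particular, $\mathbb R$ has measure $1$ and a closed ray has measure $0$. Below, brackets around a condition denote its indicator. Equation (2) says that $\langle x,y\rangle=\int[x_\Phi=y]$, with one variable for each component of $y$.

A *relation* is a $0/1$-valued function of the relative order of its arguments. An *instance* over a finite set $\Gamma$ of relations is a product of relations from $\Gamma$ applied to variables, with repetitions allowed. Its *value* $Z$ is its integral. Let $\mathrm{NAE}_k$ be the relation "the $k$ arguments are not all equal".

For a graph $G$, put $\iota(G)=\sum_X(-1)^{|X|}$, summed over independent sets. Call $\Gamma$ **hard** if every $G$ with $\iota(G)\ne0$ can be converted in polynomial time into an instance over $\Gamma$ whose value has the sign of $\iota(G)$. The next lemma justifies the name; compare [RS].

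**Lemma 2.** *Finding the sign of a nonzero $\iota(G)$ is PP-hard.*

*Proof.* By the parsimonious Cook–Levin reduction, it is PP-hard to find the sign of a nonzero sum $\sum_{p\models\varphi}(-1)^{p_1}$, where $\varphi$ is a CNF formula. We may assume that the number of variables is even and that every clause $p_i\vee\neg p_i$ is present.

Take a vertex for each literal and each clause. Join opposite literals, and join each clause to its literals. Add two more vertices forming a triangle with $\neg p_1$.

Fix an independent set of literals. Summing over a clause vertex gives $1$ if one of its literals is chosen, and $0$ otherwise. So only satisfying assignments survive, and each has an even number of literals. Summing over the two extra vertices gives $(-1)^{p_1}$. Thus $\iota(G)$ is the given sum. ∎

**Lemma 3.** *For each $k\ge3$, the set $\{\mathrm{NAE}_k\}$ is hard, even if every constraint must have distinct arguments.*

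*Proof.* Let $k=3$ and $G=(V,E)$. We use a cone construction; compare [ZD]. Take a variable $o$, and variables $v,v'$ for each $v\in V$. Impose $\mathrm{NAE}_3(o,v,v')$ for $v\in V$ and $\mathrm{NAE}_3(o,u,v)$ for $uv\in E$.

Integrating $v'$ gives $1+[v=o]$. So the case $v=o$ has total weight $-2$, and the case $v\neq o$ has total weight $2$. The edge constraints say that $\{v:v=o\}$ is independent. Hence $Z=2^{|V|}\iota(G)$.

For general $k$, rewrite this instance over $\mathrm{NAE}_k$ by repeating arguments. Duplicate a constraint if necessary, so that the total number $q$ of argument positions is even. Replace the variable $v$ in each position by a new variable $s$, and multiply by
$$\int\prod_{i=1}^M\mathrm{NAE}_k(s,v,u_1,\dots,u_{k-3},t_i)\,dt\,du=1+\theta[s=v],\qquad\theta=(-1)^{k-3}(2^M-1).$$
Here the $u_j$ and $t_i$ are new for each position.

The new value is a polynomial in $\theta$ with leading term $Z\theta^q$. The absolute values of its other coefficients sum to at most $2^q\nu^\nu$, where $\nu=2|V|+1+q$. So a polynomially large $M$ makes the leading term dominate. ∎

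A *gadget* over $\Gamma$ is a function $g$ obtained by integrating an instance over some of its variables. If $\lambda=\max|g|>0$, we say that $\Gamma$ **yields** the relation $Q=[\,|g|=\lambda\,]$.

**Lemma 4.** *If $\Gamma$ yields $Q$ and $\Gamma\cup\{Q\}$ is hard, then $\Gamma$ is hard.*

*Proof.* Take an instance with $\nu$ variables, $q$ occurrences of $Q$, and value $Z\neq0$. Replace each occurrence by $M$ copies of the gadget, with $M$ even and with new auxiliary variables in each copy. Call the new value $Z'$.

Since $g$ is integer-valued, $(g/\lambda)^M$ equals $1$ on $Q$ and lies between $0$ and $(1-1/\lambda)^M$ elsewhere. There are at most $\nu^\nu$ compositions, so
$$|\lambda^{-Mq}Z'-Z|\le\nu^\nu(1-1/\lambda)^M.$$
This is less than $1$ once $M>\lambda\nu\ln\nu$. Then $Z'$ has the sign of $Z$. ∎

**Lemma 5.** *Let $U(s,a,b)$ be a relation closed under refinement of compositions. Suppose $U$ holds whenever $s<\max(a,b)$ and fails when $s=a=b$. Then, in finitely many steps, $U$ yields $\mathrm{NAE}_3$ or the relation $P(s,a,b)=[s<\max(a,b)]$.*

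*Proof.* Replace $U$ by $U(s,a,b)U(s,b,a)$. Then
$$U=P+\alpha\big([a<b<s]+[b<a<s]\big)+\beta[a=b<s]+\gamma\big([a<b=s]+[b<a=s]\big),$$
with $\alpha,\beta,\gamma\in\{0,1\}$. Closure under refinement gives $\alpha\ge\beta$ and $\alpha\ge\gamma$. If $\alpha=0$, then $U=P$. If $\alpha=\beta=\gamma=1$, then $U=\mathrm{NAE}_3$.

In the remaining cases $\alpha=1$, and the relation $<$ is available. Indeed, $U(s,s,b)=[s<b]$ if $\gamma=0$, and $U(s,b,b)=[s<b]$ if $\beta=0$. Form the gadget
$$g(s,a,b)=\iint U(s,a',b')\,[a'<a]\,[b'<b]\,da'\,db'.$$

We integrate term by term. We have $P(s,a',b')=1-[a'\le s][b'\le s]$ and $\int[a'\le s][a'<a]\,da'=[a\le s]$. So the term $P$ contributes $P(s,a,b)$. The term $[a'<b'<s]$ contributes $1$, the term $[a'=b'<s]$ contributes $-1$, and the term $[a'<b'=s]$ contributes $-[s<b]$. Therefore
$$g=P+2-\beta-\gamma\big([s<a]+[s<b]\big).$$

If $\gamma=0$, this yields $P$. If $\gamma=1$ and $\beta=0$, then $g=2-[s<\min(a,b)]$, which yields $W(s,a,b)=[s\ge\min(a,b)]$. Now $W(t,s,s)=[t\ge s]$. Separating the cases $t=s$ and $t>s$ gives
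$$\int W(t,s,s)\,W(s,t,a)\,W(s,t,b)\,dt=-1+[s\ge a][s\ge b]=-P(s,a,b).$$
This yields $P$. ∎

## 5. Proof of Theorem B

In a Hadamard product, $(z,z')_\Phi=(z_\Phi,z'_\Phi)$. So each axiom passes to Hadamard powers, and Theorem A shows that 1 implies 2. Clearly 2 implies 3.

Now suppose that both axioms fail.

**Step 1: two hard relations.** Let $z$ violate (L), with common value $y$. For a composition $\Phi$ of $\{A,B,C\}$, put $U(\Phi)=[z_\Phi=y]$. Use the variables $s,a,b$ for $C,A,B$ respectively.

The element $y$ splits along $\{A,B,C\}$, so $U$ is closed under refinement. The compositions $AC|B$, $BC|A$, $C|AB$ and their refinements are exactly those with $s<\max(a,b)$. Since $z\neq y$, Lemma 5 applies to $U$.

A violation of (R) similarly gives a relation $U'$. By the mirror image of Lemma 5, it yields $\mathrm{NAE}_3$ or $[s>\min(a,b)]$.

If neither yields $\mathrm{NAE}_3$ directly, use
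$$\int P(s,a,t)P(t,b,c)\,dt=[s<\max(a,b,c)],$$
its mirror image, and
$$\int[\min(a,b,c)<s<\max(a,b,c)]\,ds=\mathrm{NAE}_3(a,b,c).$$
By Lemmas 3 and 4, the set $\{U,U'\}$ is hard.

**Step 2: a connector.** Suppose an indecomposable factor of $z$ misses one of $A,B,C$. Then one of the three compositions in (L) leaves it unchanged, so it is also a factor of $y$. Since $z\ne y$, some indecomposable factor $e$ of $z$ meets all three sets. Its ground set has size $m\ge3$. Note that $e_\Phi=e$ exactly when $\Phi$ has one block.

**Step 3: realizing instances.** Take an instance over $\{U,U'\}$ with value $Z$. Unused variables contribute a factor $1$, so discard them. For each constraint, take a disjoint copy of the corresponding violating element. Assign its three parts to the three arguments of the constraint.

For each variable $v$, list the ground elements assigned to it as $p_1,\dots,p_j$. Form the following sets of size $m$.

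- For $i\le j$, the set $D_i$ consists of $p_i$ and $m-1$ new elements, two of which we call $l_i$ and $r_i$.
- For $i<j$, the set $D_i'$ consists of $r_i$, $l_{i+1}$ and $m-2$ new elements.

These sets form a connected hypergraph. Call their union $I_v$. On $I=\bigsqcup_v I_v$ define three elements of $H$.

- $x_1$ is the product of all the violating elements and a copy of $e$ on each $D_i'$.
- $y_1$ is the same product, with each violating element replaced by its common value.
- $x_2$ is the product of a copy of $e$ on each $D_i$.

In each product, put a fixed one-point element on every uncovered point.

The components of $(y_1,x_2)$ in $H\times H$ are the sets $I_v$. A composition of these components carries $(x_1,x_2)$ to $(y_1,x_2)$ exactly when it satisfies every constraint. By (2),
$$\big\langle(x_1,x_2),(y_1,x_2)\big\rangle=Z.$$

A graph consisting of one edge has $\iota=-1$. So some such $Z$ is negative, and $H\times H$ is not sign-coherent. The construction takes polynomial time. It uses only the Hopf submonoid $H_0$ generated by the two violating elements and one point. Lemma 2 now gives PP-hardness. ∎

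**Remark.** The square is needed. Write $\partial_k=2^{[k]}\setminus\{[k]\}$ for the boundary of a simplex. Then $\mathsf s(\partial_4)=-\partial_4+2\cdot2^{[4]}$. So the Hopf submonoid of $\mathrm{SF}$ generated by $\partial_4$ is sign-coherent, although it violates both axioms.

## 6. Set families and Theorem C

### 6.1 The good cases

**Lemma 6.** *$\mathrm{Med}$ and $\mathrm{Lin}$ satisfy (L).*

*Proof.* Let $y=y^A*y^B*y^C$ be the common value in (L). Then
$$z|_{AC}=y^A*y^C,\qquad z|_{BC}=y^B*y^C,\qquad z/_C=y^A*y^B.$$
In particular, $z\subseteq y$. For any $X\in y$, the family $z$ has three members agreeing with $X$ on $AC$, on $BC$ and on $AB$ respectively. Their majority is $X$. So $z=y$ if $z$ is median.

If $z$ is an $\mathbb F_2$-subspace, then $\dim z=\dim z|_C+\dim z/_C=\dim y$. Again $z=y$. ∎

The monoid $\mathrm{Lin}$ is that of binary matroids with their usual minors, so it is also covered by [AA]. Median families correspond, up to duplicated elements and phantoms, to posets with inconsistent pairs, and hence to rooted CAT(0) cube complexes [AOS]. Their formula takes a concrete form.

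Since $\mathsf s$ is multiplicative, we may assume that the median family $F$ has no phantoms. Write $j\preceq i$ if every member containing $i$ contains $j$. Call $i,j$ *inconsistent* if no member contains both. Let $G_F$ be the graph joining comparable or inconsistent pairs.

An **oriented fracturing** of $F$ consists of:

- a set of disjoint, nonempty, $G_F$-connected blocks $N_1,\dots,N_c$, such that every element of $I$ is $\succeq$ some element of $N=\bigcup_a N_a$;
- an acyclic orientation of the graph that $G_F$ induces on the blocks, with $N_a\to N_b$ whenever $a\neq b$ and some element of $N_b$ is $\preceq$ some element of $N_a$.

**Proposition 7.** *For a phantom-free median family $F$ on $I$,*
$$\mathsf s(F)=\sum_{\text{oriented fracturings}}(-1)^{c+|I\setminus N|}\;F|_{N_1}*\dots*F|_{N_c},$$
*where the elements of $I\setminus N$ are phantoms in each term. There is no cancellation.*

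*Proof.* A relation closed under a majority operation is determined by its projections to at most two coordinates [BP]. So $F|_N$ consists of the down-closed subsets of $N$ with no inconsistent pair. Its components are those of $G_F$ on $N$.

View $\Phi$ as a point $t\in\mathbb R^I$. Following [MM], call $i$ *betrayed* if $t_j<t_i$ for some $j\preceq i$. In the minor of $F$ on a block of $\Phi$, the betrayed elements are phantoms. On the other elements the minor is the restriction of $F$, because the down-closure of a consistent set of them lies in $F$ and avoids all earlier blocks.

Hence $F_\Phi$ is the term with blocks $N_1,\dots,N_c$ exactly when the following hold.

- (a) $t$ is constant on each $N_a$, with different values on adjacent blocks.
- (b) $t_i\le t_j$ whenever $j\preceq i$ and $i,j\in N$.
- (c) $t_i>\min\{t_j:j\in N,\ j\preceq i\}$ for each $i\notin N$, where $\min\emptyset=+\infty$.

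For the necessity of (c), note that an element minimizing $t$ on $\{j:j\preceq i\}$ is not betrayed. Conversely, (b), (c) and transitivity show that the betrayed elements are exactly those outside $N$.

Provided the minima in (c) are finite, each variable outside $N$ ranges over an open ray and integrates to $1$. The remaining region is a disjoint union, over the permitted acyclic orientations, of the sets where $t_{N_a}<t_{N_b}$ for all arrows $N_a\to N_b$. Each has integral $1$, as one sees by integrating out sinks in turn. ∎

For flag complexes this is the formula of [HM], and for lattices of order ideals it is that of [MM]. For near-topologies, which are the families closed under union and intersection, there are no inconsistent pairs. Every arrow is then forced, so all nonzero coefficients are $\pm1$.

### 6.2 Every Euler characteristic is an antimatroid coefficient

Let $\mathcal K$ be a simplicial complex on a nonempty set $V$. On $V\sqcup\{a,b\}$ define
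$$F_{\mathcal K}=2^V\ \cup\ \{Ra,\ Rab:\emptyset\ne R\subseteq V\}\ \cup\ \{Rb:R\subseteq V,\ R\notin\mathcal K\}.$$
This family is closed under union, and every nonempty member has an element whose removal leaves a member. So it is an antimatroid. Put $F_0=2^V*\{\emptyset,a,ab\}$.

**Lemma 8.** *$\langle F_{\mathcal K},F_0\rangle$ is the Euler characteristic $\chi(\mathcal K)$.*

*Proof.* The components of $F_0$ are $\{a,b\}$ and the points of $V$. In a composition of these components, let $R\subseteq V$ consist of the points after the block containing $\{a,b\}$. Let $R'$ consist of the points in or after that block.

Every other block gives a full power set. The block containing $\{a,b\}$ gives the required factor exactly when its minor contains $\{a\}$ and has no member containing $b$ without $a$. These two conditions say that $R\neq\emptyset$ and $R'\in\mathcal K$. Hence
$$\langle F_{\mathcal K},F_0\rangle=\sum_{R'\in\mathcal K}\ \sum_{\emptyset\ne R\subseteq R'}(-1)^{|R'\setminus R|}=\sum_{\emptyset\neq R'\in\mathcal K}(-1)^{|R'|-1}=\chi(\mathcal K).\qquad∎$$

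### 6.3 The classification

**Lemma 9.** *Let $H\subseteq\mathrm{SF}$ be conjunctive, and suppose it contains no $\partial_k$ with $k\ge3$. Then $H\subseteq\mathrm{Med}$, or $H\subseteq\mathrm{Lin}$, or $H$ contains every grounded union-closed family.*

*Proof.* Suppose first that every family in $H$ is a simplicial complex. Restricting to a minimal nonface of size $k$ gives $\partial_k$, so all minimal nonfaces have size at most $2$. Such complexes are median, since any two elements of the majority of three faces lie together in one of them.

Otherwise, after a contraction, $H$ has a family on $m\ge2$ points that contains the whole ground set but omits some $(m-1)$-set. Restricting it to a point shows that $H$ contains all full power sets.

*We first obtain the equality family $\{\emptyset,\{1,2\}\}$.* Let $J$ have $2m$ elements. Place the family above on $m$ points of $J$ in every possible way, join each copy with the power set of the other points, and intersect the results.

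The resulting family $E\in H$ is symmetric and contains $\emptyset$ and $J$. It has no other member of size at least $m-1$, since such a set meets some $m$-subset in exactly $m-1$ points. A set of size $j\le m-2$ meets $m$-subsets in exactly the sizes $0,\dots,j$. Hence
$$E=\{X:|X|\le t\}\cup\{J\}\qquad\text{for some }0\le t\le m-2.$$

Contracting all but $t+1$ points gives $\partial_{t+1}$, so $t\le1$. Suppose $t=1$. Then $H$ contains $\partial_2$, and by restriction it contains the family on three points with $|X|\ne2$. Impose the latter on $\{1,2,4\}$ and the former on $\{3,4\}$, and restrict to $\{1,2,3\}$. The result is $\partial_3$, a contradiction. So $t=0$, and restricting $E$ to two points gives equality.

*We now pass to Boolean operations.* View families as Boolean relations. Then $H$ contains equality and is closed under conjunction and existential quantification. Let $\mathcal C$ be the set of Boolean operations that preserve every relation in $H$ when applied coordinatewise. It is closed under composition. By the Galois correspondence of [Ge, BKKR], every nonempty relation preserved by $\mathcal C$ lies in $H$.

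The constant $0$ lies in $\mathcal C$, since all families are grounded. Every $f\in\mathcal C$ has $f(0,\dots,0)=0$, since contracting equality gives a phantom point. If every $f\in\mathcal C$ is a disjunction of some of its arguments, possibly none, then $H$ contains all grounded union-closed families.

So let $f\in\mathcal C$ not be a disjunction. Identify inputs with sets of arguments.

- If $f$ is monotone, it has a minimal true set of size at least $2$. Substituting $p$, $q$ and $0$ suitably gives $p\wedge q$.
- Otherwise $f(X)=1$ and $f(Y)=0$ for some $X\subset Y$. Substitute $p$ on $X$, $q$ on $Y\setminus X$, and $0$ elsewhere. This gives $p\oplus q$ or $p\wedge\neg q$. The latter gives $p\wedge q=p\wedge\neg(p\wedge\neg q)$.

If $\oplus\in\mathcal C$, then $H\subseteq\mathrm{Lin}$. So assume $\oplus\notin\mathcal C$, and hence $\wedge\in\mathcal C$.

Since $\partial_3\notin H$, some operation in $\mathcal C$ sends a list of triples other than $111$ to $111$. Each such triple is a conjunction of some of $011,101,110$. Substitution therefore gives a ternary $h\in\mathcal C$ with
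$$h(0,1,1)=h(1,0,1)=h(1,1,0)=1.$$

Suppose $h$ equals $1$ on an input of weight one, say $(1,0,0)$. Then $h(p,q,q)=p\vee q$, and $\vee$ and $\wedge$ give majority. Otherwise $h$ is either majority or the function "exactly two". In the last case, $h(p,q,h(p\wedge q,r,r))$ is majority. Hence $H\subseteq\mathrm{Med}$. ∎

*Proof of Theorem C.* Lemma 6 and Theorem A give $1\Rightarrow2\Rightarrow3$, together with the formula. Suppose 1 fails. By Lemma 9 there are two cases.

*Case 1: $\partial_k\in H$ for some $k\ge3$.* For any $k$-uniform hypergraph on $V$, the family $F$ of sets containing no edge is an intersection of copies of $\partial_k$ joined with power sets. So $F\in H$. Moreover, $F_\Phi=2^V$ exactly when no block contains an edge. Thus $\langle F,2^V\rangle$ is the value of the corresponding $\mathrm{NAE}_k$ instance. Apply Lemma 3.

*Case 2: $H$ contains every antimatroid.* Given $G$, let $\mathcal K$ be the independence complex of the disjoint union of $G$ and a triangle. By Lemma 8,
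$$\langle F_{\mathcal K},F_0\rangle=1+2\iota(G),$$
which has the sign of $\iota(G)$ when $\iota(G)\neq0$.

In both cases negative values occur, so 3 fails. The families have polynomial-time membership tests, and Lemma 2 gives PP-hardness. ∎

In Case 1, the value is $(-1)^{|V|}$ times the chromatic polynomial of the hypergraph at $-1$. Up to the same sign, it is the coefficient of the edgeless hypergraph in the antipode of [BB]. So the cancellation left in that formula cannot be removed explicitly, for any fixed edge size $k\ge3$, unless the polynomial hierarchy collapses.

## 7. Proof of Theorem D

Let $r\ge2$ and $|V|=n=5r$. For any collection $\mathcal X$ of $r$-subsets of $V$, let $\mathcal K$ consist of $\mathcal X$ and all sets of size less than $r$. In each of the two monoids we construct a family $F$ and a target $F'$ with the following properties.

- (i) The ground set has size $\mathrm{poly}(r)$, and $F'$ does not depend on $\mathcal X$.
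- (ii) Each membership bit of $F$ is a constant or a conjunction of literals in the bits of $\mathcal X$.
- (iii) $\langle F,F'\rangle=0$ exactly when $|\mathcal X|=\tau$, for an integer $\tau=\tau(r)$ with $2^r\le\tau\le\frac12\binom nr$.

**Antimatroids.** Take $F=F_{\mathcal K}$ and $F'=F_0$. Properties (i) and (ii) are clear. By Lemma 8,
$$\langle F,F'\rangle=\chi(\mathcal K)=(-1)^r(\tau-|\mathcal X|),\qquad\tau=\binom{n-1}{r-1}+(-1)^r.$$
Since $\binom{n-1}{r-1}=\frac15\binom nr\ge5^{r-1}$, property (iii) holds.

**Matroids.** For $R\subseteq V$, put
$$\delta(R)=\begin{cases}0&\text{if }R\in\mathcal K,\\1&\text{if }|R|=r\text{ and }R\notin\mathcal K,\\2(|R|-r)&\text{if }|R|>r.\end{cases}$$
This function is increasing. It is also supermodular: the inequality $\delta(Ri)+\delta(Rj)\le\delta(R)+\delta(Rij)$ is immediate in each of the cases $|R|\le r-2$, $|R|=r-1$ and $|R|\ge r$.

Add a point $o$, and define $d(R)=0$ and $d(Ro)=\delta(R)$ for $R\subseteq V$. Then $d$ is increasing and supermodular, and $0\le d\le2n$. So $\rho(B)=2n|B|-d(B)$ is increasing and submodular on the subsets of $V\cup\{o\}$.

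Take disjoint sets $N_v$ of size $2n+1$ for $v\in V\cup\{o\}$, and write $N_B=\bigcup_{v\in B}N_v$. Define
$$F=\{X:|X\cap N_B|\le\rho(B)\text{ for all }B\}.$$
Each $\rho(B)$ depends on at most one bit of $\mathcal X$, so (ii) holds.

We use the Edmonds–Rota theorem [Ox, §11.1]. If $f$ is integer-valued, increasing and submodular, with $f(\emptyset)=0$, then the sets $X$ satisfying $|Y|\le f(Y)$ for all $Y\subseteq X$ are the independent sets of a matroid. The rank of any set $X$ is $\min_{Y\subseteq X}(f(Y)+|X\setminus Y|)$.

Taking $f(Y)=\rho(\{v:Y\cap N_v\ne\emptyset\})$ shows that $F$ is a matroid complex. Since each increment of $\rho$ is at most $2n$,
$$\operatorname{rank}N_B=\min_{B'\subseteq B}\big(\rho(B')+(2n+1)|B\setminus B'|\big)=\rho(B).$$

Each $F|_{N_v}$ is the boundary of a simplex, and is therefore indecomposable. Let $F'$ be the join of these boundaries, so that (i) holds. The restriction $F|_{N_B}$ is the join of its pieces exactly when their ranks add, that is, when $d(B)=0$. Therefore
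$$\langle F,F'\rangle=\int\big[\{v\in V:t_v=t_o\}\in\mathcal K\big]=\sum_{R\in\mathcal K}(-1)^{|R|}2^{n-|R|}=(-1)^r2^{n-r}(|\mathcal X|-\tau),$$
where
$$\tau=\sum_{i=1}^r(-1)^{i-1}2^i\binom n{r-i}.$$
Since $n=5r$, each term of this alternating sum is at most half the previous one in absolute value. Hence
$$2^r\le\binom n{r-1}\le\tau\le2\binom n{r-1}\le\frac12\binom nr,$$
which proves (iii).

**The lower bound.** Suppose that "$F'$ occurs in $\mathsf s(F)$" were explicit. We apply the translation of Furst, Saxe and Sipser [FSS]. Each quantifier becomes an AND or OR gate of fan-in $2^{\mathrm{poly}(r)}$. The final computation is a decision tree of polynomial depth, so it becomes a DNF of size $2^{\mathrm{poly}(r)}$.

By (i)–(iii), we obtain circuits of constant depth and size $2^{\mathrm{poly}(r)}$ that test whether $|\mathcal X|=\tau$.

Leave $m=2^r$ bits of $\mathcal X$ free. For any $0\le j\le m$, the bounds in (iii) allow us to fix the other bits so that exactly $\tau-j$ of them are $1$. The circuit then tests whether exactly $j$ free bits are $1$. An OR over odd $j$ computes the parity of $m$ bits, in constant depth and size $2^{\mathrm{poly}(\log m)}$.

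Håstad's theorem [Hå] says that depth-$D$ circuits for parity need size $2^{\Omega(m^{1/(D-1)})}$. This is a contradiction. ∎

The antimatroids $F_{\mathcal K}$ and $F_0$ have no phantoms. So the theorem also holds for loopless convex geometries, whose Hopf monoid is obtained from $\mathrm{AMat}$ by setting families with phantoms to zero and complementing sets.

## References

- [AA] M. Aguiar, F. Ardila, *Hopf monoids and generalized permutahedra*, Mem. Amer. Math. Soc. 289 (2023). arXiv:1709.07504.
- [AK] A. Anisimov, D. Knuth, *Inhomogeneous sorting*, Int. J. Comput. Inform. Sci. 8 (1979).
- [AM] M. Aguiar, S. Mahajan, *Monoidal Functors, Species and Hopf Algebras*, AMS, 2010.
- [AOS] F. Ardila, M. Owen, S. Sullivant, *Geodesics in CAT(0) cubical complexes*, Adv. Appl. Math. 48 (2012).
- [BB] C. Benedetti, N. Bergeron, *Cancelation free formula for the antipode of linearized Hopf monoid*, arXiv:1611.01657.
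- [BBM] C. Benedetti, N. Bergeron, J. Machacek, *Hypergraphic polytopes: combinatorial properties and antipode*, arXiv:1712.08848.
- [BHM] C. Benedetti, J. Hallam, J. Machacek, *Combinatorial Hopf algebras of simplicial complexes*, SIAM J. Discrete Math. 30 (2016).
- [BK] M. Bodirsky, J. Kára, *The complexity of temporal constraint satisfaction problems*, J. ACM 57 (2010).
- [BKKR] V. Bodnarchuk, L. Kaluzhnin, V. Kotov, B. Romov, *Galois theory for Post algebras I, II*, Cybernetics 5 (1969).
- [BP] K. Baker, A. Pixley, *Polynomial interpolation and the Chinese remainder theorem for algebraic systems*, Math. Z. 143 (1975).
- [CF] P. Cartier, D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, 1969.
- [Fo] L. Foissy, *Combinatorial twisted bialgebras and combinatorial twisted double bialgebras*, arXiv:2610.06256.
- [FSS] M. Furst, J. Saxe, M. Sipser, *Parity, circuits, and the polynomial-time hierarchy*, Math. Systems Theory 17 (1984).
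- [Ge] D. Geiger, *Closed systems of functions and predicates*, Pacific J. Math. 27 (1968).
- [GJ] L. A. Goldberg, M. Jerrum, *The complexity of computing the sign of the Tutte polynomial*, arXiv:1202.0313.
- [GM] E. Goubault, S. Mimram, *Directed homotopy in non-positively curved spaces*, arXiv:1908.06684.
- [Hå] J. Håstad, *Almost optimal lower bounds for small depth circuits*, STOC 1986.
- [HM] B. Humpert, J. Martin, *The incidence Hopf algebra of graphs*, SIAM J. Discrete Math. 26 (2012).
- [Ma] Y. Ma, *Convex geometries via Hopf monoids: combinatorial invariants, reciprocity, and supersolvability*, arXiv:2506.00380.
- [MM] K. Marshall, J. Martin, *Hopf monoids of set families*, arXiv:2205.05772.
- [Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford, 2011.
- [Pa] I. Pak, *What is a combinatorial interpretation?*, arXiv:2209.06142.
- [RS] B. Roune, E. Sáenz-de-Cabezón, *Complexity and algorithms for Euler characteristic of simplicial complexes*, J. Symbolic Comput. 50 (2013).
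- [Sc] T. Schaefer, *The complexity of satisfiability problems*, STOC 1978.
- [To] S. Toda, *PP is as hard as the polynomial-time hierarchy*, SIAM J. Comput. 20 (1991).
- [ZD] R. Zhang, F. Dong, *Properties of chromatic polynomials of hypergraphs not held for chromatic polynomials of graphs*, arXiv:1611.04245.
- [Zi] K. Ziemiański, *Spaces of directed paths on pre-cubical sets*, arXiv:1605.08305.
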